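\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{One Face Guard in Seven Is Not Enough for Orthogonal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{closed face guard} is a face of a polyhedron, boundary included, that watches all the points visible from it. Souvaine, Veroy, and Winslow showed in 2011 that $\lfloor f/6\rfloor$ such guards always suffice for an orthogonal polyhedron with $f$ faces, and that $\lfloor f/7\rfloor$ are sometimes necessary. It has remained open whether the upper bound can be lowered to match the lower one.

We prove that it cannot, even asymptotically. There is an orthogonal polyhedron with 12 faces that needs two guards, and for every $k\geqslant 1$ there is one with $56k+6$ faces that needs at least $9k+1$. This raises the lower bound to
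$$\frac{9f}{56}-O(1),$$
and reduces the gap between the two leading coefficients from $1/42$ to $1/168$.
\end{abstract}

\section{Introduction}\label{s:1}

\subsection*{Background}

Chv\'atal's Art Gallery theorem~\cite{chvatal} states that $\lfloor n/3\rfloor$ guards can watch any simple polygon with $n$ vertices. In three dimensions there is no linear bound for point guards, even for orthogonal polyhedra (see~\cite[Chapter~10]{art}). Linear bounds reappear when a guard is allowed to occupy a whole edge (see~\cite{cccg,urrutia}) or a whole face.

Face guards for polyhedra were introduced by Souvaine, Veroy, and Winslow~\cite{svw}, and have also been studied on terrains~\cite{terrain}. A face guard is \emph{closed} if it includes its boundary, and \emph{open} otherwise. For orthogonal polyhedra with $f$ faces, Souvaine et al.\ proved that $\lfloor f/7\rfloor$ closed face guards are sometimes necessary, and that
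\begin{equation}
\left\lfloor \frac f6\right\rfloor
\label{eq:upper}
\end{equation}
are always sufficient. The reason for~(\ref{eq:upper}) is simple: the faces fall into six classes according to their outward normal, and each class guards the whole polyhedron.

Viglietta~\cite{faceguards} showed that~(\ref{eq:upper}) is tight for open face guards. For closed ones, he set out to lower~(\ref{eq:upper}) to $\lfloor f/7\rfloor$, and proved an upper bound of $\lfloor (f+1)/7\rfloor$ for \emph{2-reflex orthostacks}, which are single piles of boxes. To our knowledge, neither of the two general bounds has been improved since~\cite{svw}, and the following problem has remained open.

\begin{problem}\label{p:main}
Can every non-convex orthogonal polyhedron with $f$ faces be guarded by $\lfloor f/7\rfloor$ closed face guards, or at least by $f/7+o(f)$ of them?
\end{problem}

There is a good reason to expect a positive answer. The usual way to prove a lower bound is to exhibit many \emph{witness} points, no two of which are seen by the same guard. Every point of a non-convex orthogonal polyhedron is seen by at least seven closed faces (Proposition~\ref{p:seven}), so this method can never go beyond $f/7$.

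\subsection*{Our contributions}

We answer both parts of Problem~\ref{p:main} in the negative. The first part already fails for a polyhedron with 12 faces (Lemma~\ref{l:ring}). The second is refuted by our main theorem.

\begin{theorem}\label{t:main}
For all integers $k\geqslant 1$ and $0\leqslant g\leqslant 4k$, there is an orthogonal polyhedron of genus $g$ with $8k+12g+6$ faces that requires at least $k+2g+1$ closed face guards.
\end{theorem}

Taking $g=4k$, we obtain $f=56k+6$ faces and at least $9k+1>9f/56$ guards. The worst-case proportion of faces that must be guards is therefore asymptotically between $9/56\approx 0.1607$ and $1/6\approx 0.1667$, whereas the previous lower bound was $1/7\approx 0.1429$. For $f=12$, $62$, and $118$, our polyhedra attain~(\ref{eq:upper}) exactly.

We do not determine the exact asymptotic constant. Also, our counterexamples have positive genus, and Problem~\ref{p:main} remains open for polyhedra of genus~0. Holes are known to have a similar effect in the plane: $\lfloor n/4\rfloor$ vertex guards suffice for a simple orthogonal polygon, while Hoffmann found orthogonal polygons with holes that need $\lfloor 2n/7\rfloor$ (see~\cite{urrutia}).

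\subsection*{Proof outline}

In Section~\ref{s:3} we describe the \emph{ring}, a closed corridor with 12 faces. It contains three witnesses, and each face misses one of them. Hence the ring needs two guards, or one for every six faces.

The difficulty is to join many rings into one polyhedron without losing this advantage. The junctions must be hidden from the witnesses, and they must be cheap: two additional faces per ring would bring the ratio back to $1/7$. We attach a ring by sinking an edge of a box, called a \emph{hub}, into a part of the ring that no witness sees. This creates no new face. However, a hub carries only four rings, and its own six faces and its connection to the next hub cost eight faces in all, which is exactly two per ring.

In Section~\ref{s:4} we make those eight faces pay for one more guard. We connect the hubs by thin \emph{tubes}, arranged so that no face sees the centers of two tubes. A hub, a tube, and four rings then account for $8+48=56$ faces and $1+8=9$ guards. The pieces are assembled in Section~\ref{s:5}. In Section~\ref{s:6} we explain why witnesses that share guards, like those in the ring, are unavoidable.

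\section{Definitions}\label{s:2}

A \emph{box} is a product of three closed bounded intervals of positive length. An \emph{orthogonal polyhedron} is a finite union of boxes that is a connected 3-manifold with boundary. Its \emph{faces} are the closures of the connected components of the set of points where its surface is locally flat. All the polyhedra that we construct have a connected surface, and no two of their coplanar faces touch.

Two points of a polyhedron $\mathcal P$ \emph{see} each other if the segment joining them is contained in $\mathcal P$. A face \emph{guards} a point if one of its points sees it, and a set of faces guards $\mathcal P$ if every point of $\mathcal P$ is guarded by one of them. From now on, all guards are closed face guards. The $z$ axis is \emph{vertical}.

Each of our witnesses lies in the middle of a long corridor with a $2\times 2$ cross section, and a single lemma will control what it sees. Let $w\in\mathcal P$, and let $(t,u,v)$ be the three coordinates, in any order, measured from $w$. A box
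$$N=\{\,|t|\leqslant b,\ |u|\leqslant 2,\ |v|\leqslant 2\,\}$$
is a \emph{sleeve} for $w$ in $\mathcal P$ if, for some $a$ with $b/2<a<b$, the following hold:
\begin{itemize}
\item[(S1)] every point of $\mathcal P\cap N$ with $|t|<a$ satisfies $|u|\leqslant 1$ and $|v|\leqslant 1$;
\item[(S2)] no point of $\mathcal P\cap N$ satisfies $|t|=b$.
\end{itemize}
Note that both conditions depend only on $\mathcal P\cap N$.

\begin{lemma}\label{l:sleeve}
If $N$ is a sleeve for $w$ in $\mathcal P$, then every point seen by $w$ lies in the interior of $N$. In particular, every face that guards $w$ meets the interior of $N$.
\end{lemma}
\begin{proof}
Otherwise, $w$ sees a point $q=(t,u,v)$ on the boundary of $N$. By~(S2) we have $|t|<b$, and hence $\max\{|u|,|v|\}=2$. The point $(t',u',v')=(a/b)\,q$ lies on the segment $wq$, and so it belongs to $\mathcal P\cap N$. But $|t'|<a$ and $\max\{|u'|,|v'|\}=2a/b>1$, which contradicts~(S1).
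\end{proof}

\section{Rings}\label{s:3}

The \emph{ring} is the set
$$\mathcal R=\left\{\,(x,y,z)\in[-10,10]^3\ :\ \min\{x,y,z\}\leqslant -8\ \text{ and }\ \max\{x,y,z\}\geqslant 8\,\right\}.$$
It is what remains of a cube after two large overlapping cubes are removed from opposite corners. For distinct $i,j\in\{x,y,z\}$, define the \emph{arm}
$$A_{ij}=\left\{\,p\in[-10,10]^3\ :\ p_i\leqslant -8,\ p_j\geqslant 8\,\right\},$$
which is a $2\times 2\times 20$ box running along an edge of the cube. The ring is the union of the six arms. In the cyclic order
$$A_{xy},\ A_{xz},\ A_{yz},\ A_{yx},\ A_{zx},\ A_{zy},$$
consecutive arms form an L-shaped bend at a corner of the cube, and non-consecutive arms are disjoint. Hence $\mathcal R$ is an orthogonal polyhedron of genus~1.

We place witnesses at the centers of $A_{xy}$, $A_{yz}$, and $A_{zx}$, and we associate a box with each of them:
\begin{align*}
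w_{xy}&=(-9,9,0), & N_{xy}&=[-11,-7]\times[7,11]\times[-11,11],\\
w_{yz}&=(0,-9,9), & N_{yz}&=[-11,11]\times[-11,-7]\times[7,11],\\
w_{zx}&=(9,0,-9), & N_{zx}&=[7,11]\times[-11,11]\times[-11,-7].
\end{align*}

\begin{lemma}\label{l:ring}
The ring has 12 faces. The three boxes above are sleeves for the corresponding witnesses, and no face meets all three. Consequently, the ring requires two guards.
\end{lemma}
\begin{proof}
Every face lies in one of the twelve planes $p_i=\pm 8$ and $p_i=\pm 10$, with $i\in\{x,y,z\}$. The union of the faces in the plane $x=-10$ is given by
$$y,z\in[-10,10],\qquad \max\{y,z\}\geqslant 8,$$
and the union of those in the plane $x=-8$ is given by
$$y,z\in[-8,10],\qquad \max\{y,z\}\geqslant 8.$$
Each of these sets is a single L-shaped hexagon, formed by two strips of width~2. The ring is invariant under permutations of the coordinates and under the map $p\mapsto -p$. Therefore each of the twelve planes contains exactly one face.

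Consider $w_{xy}$, and take $t=z$, $a=8$, and $b=11$. Condition~(S2) holds because $|z|\leqslant 10$ on $\mathcal R$. Let $(x,y,z)\in\mathcal R\cap N_{xy}$ with $|z|<8$. The only coordinate that can be at most $-8$ is $x$, and the only one that can be at least $8$ is $y$. So $x\in[-10,-8]$ and $y\in[8,10]$, which is~(S1). Thus $N_{xy}$ is a sleeve for $w_{xy}$. The other two cases follow by permuting the coordinates cyclically.

The following table lists, for each sleeve, four face planes that are disjoint from it.
$$
\begin{array}{c|llll}
N_{xy} & x=8, & x=10, & y=-8, & y=-10\\
N_{yz} & y=8, & y=10, & z=-8, & z=-10\\
N_{zx} & z=8, & z=10, & x=-8, & x=-10
\end{array}
$$
All twelve planes appear, so no face meets all three sleeves. By Lemma~\ref{l:sleeve}, no face guards all three witnesses.
\end{proof}

Since $\lfloor 12/7\rfloor=1$, this settles the first part of Problem~\ref{p:main}. Observe also that the middle portion of the vertical arm $A_{yx}$ is outside all three sleeves. This is where the ring will be attached.

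\section{Spines}\label{s:4}

Fix $k\geqslant 1$. Let $c_0,c_1,\dots,c_{k+1}$ be the corners of a staircase in the plane $z=0$, where $c_0$ is the origin and
$$c_{i+1}-c_i=\begin{cases}(60,0,0)&\text{if $i$ is even,}\\ (0,60,0)&\text{if $i$ is odd.}\end{cases}$$
For $1\leqslant i\leqslant k$, define the \emph{hub}
$$H_i=c_i+[-6,6]\times[-6,6]\times[-4,4].$$
For $0\leqslant i\leqslant k$, define the \emph{tube}
$$T_i=\begin{cases}c_i+[0,60]\times[-1,1]\times[2,4]&\text{if $i$ is even,}\\ c_i+[-1,1]\times[0,60]\times[-4,-2]&\text{if $i$ is odd.}\end{cases}$$
The \emph{spine} $\mathcal S_k$ is the union of all the hubs and tubes.

The tube $T_i$ joins $H_i$ to $H_{i+1}$, except that $T_0$ and $T_k$ each have one dead end. Every hub meets exactly two tubes: one is parallel to the $x$ axis and flush with the top of the hub, and the other is parallel to the $y$ axis and flush with its bottom. If we discard the parts of the tubes that lie inside hubs, the spine becomes a chain of boxes, in which consecutive boxes are glued along a $2\times 2$ square. It is an orthogonal polyhedron of genus~0.

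Let $w_i$ be the center of $T_i$. Measure $t$ from $w_i$ along the tube, and $u$ and $v$ in the other two directions, and let
$$N_i=\{\,|t|\leqslant 37,\ |u|\leqslant 2,\ |v|\leqslant 2\,\}.$$

\begin{lemma}\label{l:spine}
The spine $\mathcal S_k$ has $8k+6$ faces. For $0\leqslant i\leqslant k$, the box $N_i$ is a sleeve for $w_i$, and no face meets two of these sleeves.
\end{lemma}
\begin{proof}
We partition the faces into families $\mathcal F_0,\dots,\mathcal F_k$. For even $i$, the family $\mathcal F_i$ consists of the following faces:
\begin{itemize}
\item the exposed parts of the bottom and of the two long vertical sides of $T_i$ (three faces);
\item the face in the plane $z=4$ formed by the top of $T_i$ and the tops of the hubs that $T_i$ meets (one face);
\item for each hub that $T_i$ meets, the exposed parts of its two sides orthogonal to the axis of $T_i$ (two faces per hub);
\item the square closing the dead end of $T_i$, if there is one.
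\end{itemize}
For odd $i$ the definition is the same, with top and bottom exchanged and $z=-4$ in place of $z=4$.

The side of a hub through which a tube enters is a $12\times 8$ rectangle with a $2\times 2$ notch in the middle of a horizontal edge, so it is indeed a single face. Because every hub meets one even tube and one odd tube, each face belongs to exactly one family. The families $\mathcal F_0$ and $\mathcal F_k$ have seven faces each, and the others have eight. The total is $14+8(k-1)=8k+6$.

Suppose that $i$ is even (the other case is symmetric). Then $N_i$ lies in the half-space $z\geqslant 1$, and within distance~2 of the vertical plane $\Pi$ through $c_i$ and $c_{i+1}$. The odd tubes lie in the half-space $z\leqslant -2$. The other even tubes, as well as the hubs that $T_i$ does not meet, are at distance at least~54 from $\Pi$. So $N_i$ intersects only $T_i$ and the hubs that $T_i$ meets. We have $|t|\leqslant 30$ on $T_i$, and $24\leqslant |t|\leqslant 36$ on those hubs. Hence (S1) and~(S2) hold with $a=24$ and $b=37$.

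Finally, each of those hubs has three sides that do not contribute to $\mathcal F_i$. One lies in the plane $z=-4$, and the other two are at distance~6 from $\Pi$. None of them meets $N_i$. Therefore every face that meets $N_i$ belongs to $\mathcal F_i$, and no face meets two sleeves.
\end{proof}

\section{Bounds in terms of $f$}\label{s:5}

We now place four rings around each hub, one at each of its vertical edges. A \emph{placement} at $H_i$ is a rigid motion of the form
$$\varphi(p)=c_i+\rho\bigl(p+(-15,15,0)\bigr),$$
where $\rho$ is a rotation about the $z$ axis by a multiple of $90^\circ$. There are $4k$ placements in total. We call the cube $\varphi([-11,11]^3)$ the \emph{zone} of $\varphi$. It contains the ring $\varphi(\mathcal R)$ and the images of its three sleeves.

\begin{lemma}\label{l:zones}
The zones are pairwise disjoint, and are disjoint from all the tubes $T_i$ and all the sleeves $N_i$. The zone of a placement $\varphi$ at $H_i$ meets no hub other than $H_i$, and $H_i$ is disjoint from $\varphi(N_{xy})$, $\varphi(N_{yz})$, and $\varphi(N_{zx})$.
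\end{lemma}
\begin{proof}
In coordinates centered at $c_i$, the four zones at $H_i$ are the four connected components of the set
$$\{\,4\leqslant|x|\leqslant 26,\ 4\leqslant|y|\leqslant 26,\ |z|\leqslant 11\,\}.$$
The centers of two distinct hubs differ by at least~60 in some coordinate. Hence all the zones are disjoint, and each meets only its own hub.

In the original coordinates, both $x$ and $y$ are at distance at least~4 from $60\mathbb Z$ at every point of a zone. At every point of a tube or of its sleeve, one of the two is at distance at most~2 from $60\mathbb Z$. So the zones avoid the tubes and their sleeves.

For the last claim, note that a hub is invariant under quarter turns about its vertical axis. Therefore
\begin{equation}
\varphi^{-1}(H_i)=[9,21]\times[-21,-9]\times[-4,4].
\label{eq:hub}
\end{equation}
This box is disjoint from the three sleeves, because $x\leqslant -7$ on $N_{xy}$, $z\geqslant 7$ on $N_{yz}$, and $z\leqslant -7$ on $N_{zx}$.
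\end{proof}

Given $0\leqslant g\leqslant 4k$, choose any $g$ placements, and let $\mathcal P_{k,g}$ be the union of $\mathcal S_k$ and the corresponding $g$ rings. The next lemma says that the junctions cost no faces.

\begin{lemma}\label{l:faces}
The set $\mathcal P_{k,g}$ is an orthogonal polyhedron of genus $g$. Each face of the spine or of one of the $g$ rings contains exactly one face of $\mathcal P_{k,g}$, and there are no other faces. In particular, $\mathcal P_{k,g}$ has $8k+12g+6$ faces.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:zones}, a ring meets the rest of the construction only in its own hub. We describe the junction in the coordinates of the ring. By~(\ref{eq:hub}), the ring and the hub intersect in the box
$$[9,10]\times[-10,-9]\times[-4,4],$$
which is contained in the arm $A_{yx}$. Two sides of this box, in the planes $x=10$ and $y=-10$, form a topological disk on the surface of the ring. The other four sides form a disk on the surface of the hub. The two surfaces cross along the common boundary of these disks, and meet nowhere else. Taking the union removes the two disks and glues the surfaces along that curve. Thus each ring contributes a connected sum with a torus, and $\mathcal P_{k,g}$ is a polyhedron of genus $g$.

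The removal of the two disks affects six faces.
\begin{itemize}
\item Each of the ring's faces in the planes $x=10$ and $y=-10$ receives a notch of depth~1 in a strip of width~2.
\item The faces containing the top and the bottom of the hub each lose a unit square at a corner of the hub.
\item Two vertical faces of the hub each lose a strip of width~1 along one of their two ends.
\end{itemize}
All these faces remain connected, even if the hub carries four rings. Indeed, a vertical side of the hub still has width at least~10, and a tube occupies only the two central units of that width.

No two faces merge, because the planes $x=10$ and $y=-10$ are different from the planes $x=9$, $y=-9$, and $z=\pm 4$ of the hub's faces at the junction. No other face appears, because the surface of a union is contained in the union of the surfaces. The count now follows from Lemmas~\ref{l:ring} and~\ref{l:spine}.
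\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:faces}, $\mathcal P_{k,g}$ has the required genus and number of faces. Each of its faces comes either from the spine or from exactly one ring. Consider any set of faces that guards $\mathcal P_{k,g}$.

By Lemma~\ref{l:zones}, no ring meets any $N_i$. Hence $N_i$ is still a sleeve for $w_i$ in $\mathcal P_{k,g}$, and all the faces that meet it come from the spine. By Lemmas~\ref{l:sleeve} and~\ref{l:spine}, guarding $w_0,\dots,w_k$ takes $k+1$ distinct faces of the spine.

Again by Lemma~\ref{l:zones}, the three sleeves of a ring meet neither the spine nor any other ring. So they are still sleeves in $\mathcal P_{k,g}$, and all the faces that meet them come from that ring. By Lemmas~\ref{l:sleeve} and~\ref{l:ring}, guarding the three witnesses takes at least two of those faces.

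Altogether, the set contains at least $k+1+2g$ faces.
\end{proof}

Let $G(f)$ be the largest number of closed face guards required by an orthogonal polyhedron with at most $f$ faces.

\begin{corollary}\label{c:f}
For every $f\geqslant 14$,
$$\frac{9f}{56}-3\ <\ G(f)\ \leqslant\ \left\lfloor\frac f6\right\rfloor.$$
Moreover, $G(12)=2$, $G(62)=10$, and $G(118)=19$.
\end{corollary}
\begin{proof}
The upper bound is~(\ref{eq:upper}). For the lower bound, consider the polyhedra $\mathcal P_{k,g}$ with $4k-4\leqslant g\leqslant 4k$. Their numbers of faces form the sequence $14,26,38,50,62,70,82,\dots$, whose gaps are at most~12. So one of them has $f'=8k+12g+6$ faces, with $f-11\leqslant f'\leqslant f$. The number of guards that it requires is at least
$$k+2g+1\ =\ \frac{9f'+4g-16k+2}{56}\ \geqslant\ \frac{9f'-14}{56}\ \geqslant\ \frac{9f-113}{56}\ >\ \frac{9f}{56}-3.$$
The three exact values are attained by $\mathcal R$, $\mathcal P_{1,4}$, and $\mathcal P_{2,8}$, which match~(\ref{eq:upper}).
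\end{proof}

This settles the second part of Problem~\ref{p:main}. The same construction shows that the bound $\lfloor f/7\rfloor$ fails in every positive genus.

\begin{corollary}\label{c:g}
For every $g\geqslant 1$, there is an orthogonal polyhedron of genus $g$ that requires more than $f/7+g/4$ closed face guards, where $f$ is its number of faces.
\end{corollary}
\begin{proof}
Take $\mathcal P_{k,g}$ with $k=\lceil g/4\rceil$. Since $k-1<g/4$, we have
$$(k+2g+1)-\frac{8k+12g+6}{7}\ =\ \frac{2g-(k-1)}{7}\ >\ \frac g4.$$
\end{proof}

\section{Independent witnesses}\label{s:6}

Call a set of points \emph{independent} if no face guards two of them. The witnesses of the spine are independent, while the argument for the ring only uses the fact that no face guards all three of its witnesses. We conclude by showing that independent sets alone could not have answered Problem~\ref{p:main}.

\begin{proposition}\label{p:seven}
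Let $\mathcal P$ be a non-convex orthogonal polyhedron with $f$ faces. Every point of $\mathcal P$ is guarded by at least seven faces. Hence an independent set has at most $\lfloor f/7\rfloor$ points.
\end{proposition}
\begin{proof}
By compactness, the set of points guarded by a given face is closed, and therefore so is the set of points guarded by at least seven faces. It is thus enough to consider an interior point $p$ that lies on the plane of no face.

The six axis-parallel rays from $p$ first meet the surface in six faces $F_1,\dots,F_6$. Their planes bound a box $B$ that has $p$ in its interior. Suppose that no other face guards $p$. Then the interior of $B$ contains no point $q$ of the surface, since otherwise the first surface point on the segment $pq$ would belong to a seventh face. So $B\subseteq\mathcal P$, and $p$ sees all of $B$.

Each $F_i$ meets the relative interior of the corresponding side of $B$. If it did not contain that side, some point in the relative interior of the side would lie on the boundary of $F_i$, and hence also on a face not coplanar with $F_i$. This would be a seventh face guarding $p$, because the other five planes avoid that point. Therefore the whole boundary of $B$ lies on the surface of $\mathcal P$. The interior of $\mathcal P$ is connected, so $\mathcal P=B$, contradicting non-convexity.
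\end{proof}

Two questions remain open. The first is to locate $\limsup G(f)/f$ within the interval $[9/56,\,1/6]$. The second is whether $f/7+O(1)$ closed face guards suffice for orthogonal polyhedra of genus~0.

\end{document}
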